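# A short elementary proof of the secure degrees of freedom regions of multiple access and interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Ulukus determined the secure degrees of freedom regions of the $K$-user Gaussian multiple access wiretap channel and of the $K$-user Gaussian interference channel under three secrecy requirements. We give a short, self-contained proof of all four results. One entropy lemma gives every converse bound. One construction per channel treats every rational point of the region, so no extreme points are classified. A union bound replaces the Khintchine–Groshev theorem. The proof also makes "almost all channel gains" explicit: algebraic independence suffices.

## 1. The theorem

Let $K\ge2$ and $[K]=\{1,\dots,K\}$. Logarithms are to base 2, and a subscript $-j$ means "all indices except $j$". There are $K$ transmitters, also called users, and receiver $r$ observes
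$$Y_r=\sum_{j=1}^K h_{jr}X_j+N_r .$$
The real gains $h_{jr}$ are nonzero, constant and known to everyone. The noises are independent standard Gaussians.

The messages $W_1,\dots,W_K$ are independent and uniform. User $j$ encodes $W_j$ into $X_j^n$ using private randomness, subject to $\mathbb E\|X_j^n\|^2\le nP$. Receiver $r$ must decode $W_{D_r}=(W_i)_{i\in D_r}$. Receiver $0$, when present, is an external eavesdropper, with $D_0=\varnothing$. The four models are as follows.

| Model | Receivers | Demands | Secrecy required at |
|---|---|---|---|
| MAC | $0,1$ | $D_1=[K]$ | $0$ |
| IC-EE | $0,\dots,K$ | $D_r=\{r\}$ for $r\ge1$ | $0$ |
| IC-CM | $1,\dots,K$ | $D_r=\{r\}$ | $1,\dots,K$ |
| IC-CM-EE | $0,\dots,K$ | $D_r=\{r\}$ for $r\ge1$ | $0,\dots,K$ |

A tuple $(R_1,\dots,R_K)$ is *achievable* at power $P$ if, for every $\varepsilon>0$, there is a code of some length $n$ such that:

- each $H(W_i)/n$ is within $\varepsilon$ of $R_i$;
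- each receiver errs with probability at most $\varepsilon$;
- $I(W_{[K]\setminus D_r};Y_r^n)\le n\varepsilon$ at each receiver $r$ where secrecy is required.

The *secure degrees of freedom region* $\mathcal D$ consists of the limits, as $P\to\infty$, of $R(P)/(\frac12\log P)$ with $R(P)$ achievable at power $P$. Equivalently, $d\in\mathcal D$ if its distance to the set of normalized achievable tuples tends to zero. In particular, $\mathcal D$ is closed.

**Theorem 1.** *Suppose the gains are algebraically independent over $\mathbb Q$.*

*For the MAC, $\mathcal D$ is the set of $d\in[0,\infty)^K$ with*
$$Kd_i+(K-1)\sum_{j\ne i}d_j\le K-1\qquad(i\in[K]).\tag{1}$$

*For each of IC-EE, IC-CM and IC-CM-EE, $\mathcal D$ is the set of $d\in[0,\infty)^K$ with*
$$Kd_i+\sum_{j\ne i}d_j\le K-1\quad(i\in[K]),\qquad d_i+d_j\le1\quad(i\ne j).\tag{2}$$

There are countably many nonzero rational polynomials, and by Fubini's theorem each has a null zero set. So the hypothesis holds for Lebesgue-almost all gains. By the same argument, it holds almost surely when the gains are drawn independently from distributions without atoms. Theorem 1 therefore contains both main results of Xie and Ulukus [1, Theorems 2 and 4].

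## 2. Previous work and what is new

The regions (1) and (2) are due to Xie and Ulukus [1]. Theirs is the only earlier proof I know, and it is also the one surveyed in [4]. It has four parts.

1. The converses continue three separate calculations from [2, 3], based on the "secrecy penalty" and "role of a helper" lemmas. The bound $d_i+d_j\le1$ is imported from [5, 6].
2. The extreme points of both polytopes are classified. For (2), this takes four lemmas and two appendices of rank computations and case analysis.
3. Schemes are given for the extreme points. The symmetric points rely on the sum results of [2, 3].
4. Decoding relies on Khintchine–Groshev theorems, including the version for manifolds, through real interference alignment [7].

The present proof replaces these parts as follows.

- **One converse.** Lemma 2 yields all the inequalities in all four models, including $d_i+d_j\le1$.
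- **No polytope theory.** Sections 5 and 6 build a scheme directly from the inequalities. No time sharing or earlier sum result is needed.
- **No Diophantine approximation.** We fix the constellation and superpose a growing number of copies with random weights (Lemma 3). This also gives the explicit condition on the gains, which [1] does not provide.

The only information-theoretic results assumed are textbook ones [8]: basic entropy identities and inequalities, Fano's inequality, the Gaussian maximum-entropy bound, and Shannon's random coding theorem.

Several ingredients are borrowed. Cooperative jamming is from [9], randomized wiretap coding from [10], and boxes of monomials from [6, 7]. The converse follows the strategy of [1, 2, 3], combined with the standard device of rounding the inputs (see, for example, [11]). The MAC directions are those of [1, 2], and the alignment within each "pile" in Section 6 is modelled on [1, 3]. Reaching general points by superposing alignment structures appears, without secrecy, in [12]. Our cyclic allocation is McNaughton's wrap-around rule [13].

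Superposing copies of a fixed constellation, with geometric weights, appears in [14, 15]. Stotz and Bölcskei [15] obtain explicit conditions on the gains in that way, without secrecy, using Hochman's theorem on self-similar measures. Lemma 3 is a standard random-projection estimate. The observation here is that it suffices once the weights are chosen independently.

## 3. The converse

This section uses only that the gains are nonzero. Fix $P\ge1$ and an achievable tuple. Take a code with $\varepsilon\le1$ so small that Fano's inequality gives $H(W_{D_r}\mid Y_r^n)\le2n$ for every $r$. We drop the superscript $n$.

Write $a\lesssim b$ if $a\le b+Cn$, where $C$ depends only on $K$ and the gains. We use the maximum-entropy bounds: if $T$ is an $n$-vector with $\mathbb E\|T\|^2\le n\sigma^2$, then
$$\mathrm h(T)\le\tfrac n2\log(2\pi e\sigma^2)\qquad\text{or}\qquad H(T)\le\tfrac n2\log\big(2\pi e(\sigma^2+\tfrac1{12})\big),$$
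according as $T$ has a density or is integer-valued.

Round the inputs coordinatewise, and put
$$\bar X_j=\lfloor X_j\rfloor,\qquad S_j=(W_j,\bar X_j),\qquad S=(S_1,\dots,S_K),\qquad L=\tfrac n2\log P .$$
The $S_j$ are independent and have finite entropy.

**Lemma 2.** *For every receiver $r$ and every user $j$,*
$$H(W_{D_r},S_j)\lesssim I(S;Y_r)\lesssim L .$$

*Proof.* For the upper bound, $I(S;Y_r)\le\mathrm h(Y_r)-\mathrm h(N_r)\lesssim L$.

For the lower bound, let $E_r=Y_r-\sum_kh_{kr}\bar X_k$. Each coordinate of $E_r$ is noise plus a bounded rounding error, so $\mathbb E\|E_r\|^2\le Cn$. From $Y_r$ and $\bar X_{-j}$ one can compute $\bar X_j+\lfloor E_r/h_{jr}\rfloor$. Hence
$$H(\bar X_j\mid Y_r,\bar X_{-j})\le H(\lfloor E_r/h_{jr}\rfloor)\lesssim0 .$$
If $r'$ is the receiver that decodes $W_j$, and $\bar X=(\bar X_1,\dots,\bar X_K)$, then
$$H(W_j\mid\bar X)\lesssim I(W_j;Y_{r'}\mid\bar X)\le\mathrm h(E_{r'})-\mathrm h(N_{r'})\lesssim0 .$$
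Together these give $H(S_j\mid Y_r,S_{-j})\lesssim0$. With $D=D_r$, the chain rule now gives
$$I(S;Y_r)\ge I(W_D;Y_r)+I(S_j;Y_r\mid W_D,S_{-j})\gtrsim H(W_D)+H(S_j\mid W_D,S_{-j}).$$
By independence of the users, the right side equals $H(W_D,S_j)$. ∎

Put $w_j=H(W_j)$ and $\rho_j=H(S_j)-w_j\ge0$. Fix a user $i$. In each model, secrecy is required at some receiver $r$ with $i\notin D_r$. Secrecy and Lemma 2 give
$$\sum_{k\notin D_r}w_k\lesssim H(S\mid Y_r)=H(S)-I(S;Y_r)\lesssim\sum_{j\ne i}(w_j+\rho_j)-\sum_{k\in D_r}w_k ,$$
that is,
$$w_i\lesssim\sum_{j\ne i}\rho_j .\tag{3}$$

**MAC.** Lemma 2 at receiver 1 says $\rho_j\lesssim L-\sum_kw_k$. By (3),
$$w_i\lesssim(K-1)\Big(L-\sum_kw_k\Big).$$

**Interference channels.** For $j\ne i$, Lemma 2 at receiver $i$ says $\rho_j\lesssim L-w_i-w_j$. By $\rho_j\ge0$ and (3),
$$w_i+w_j\lesssim L,\qquad w_i\lesssim\sum_{j\ne i}(L-w_i-w_j).$$

Dividing by $L$ and letting $P\to\infty$ gives (1) and (2).

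## 4. From sets of monomials to secure codes

Choose a real number $\tau$ such that $\tau$ and the gains are algebraically independent. This excludes only countably many values. A *monomial* is a product of integer powers, possibly negative, of $\tau$ and the gains. Monomials with different exponent vectors are linearly independent over $\mathbb Q$.

This section reduces achievability to counting monomials. The following lemma is all we need in order to overcome the noise.

**Lemma 3.** *Let $F\subset\mathbb R$ be finite and nonempty, and suppose its nonzero elements have absolute value at least $\Delta>0$. For every $m\ge1$ there is $\xi\in[0,1]^m$ such that*
$$|\langle\xi,z\rangle|\ge\frac{\Delta}{4|F|^m}\qquad\text{for all nonzero }z\in F^m .$$

*Proof.* Choose $\xi$ uniformly. Given $z$ with $z_t\ne0$, condition on all coordinates of $\xi$ except $\xi_t$. This shows that $\Pr(|\langle\xi,z\rangle|<\delta)\le2\delta/\Delta$. For $\delta=\Delta/(4|F|^m)$, the sum of these probabilities over all nonzero $z$ is at most $1/2$. ∎

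User $j$ will send message digits along a set $A_j$ of monomials and random jamming digits along a set $B_j$.

**Proposition 4.** *Let $A_j,B_j$ $(j\in[K])$ be finite sets of monomials, and let $M$ be a positive integer. Write*
$$\Gamma_r=\bigcup_jh_{jr}B_j$$
*for the set of monomials jammed at receiver $r$. Suppose that, at every receiver $r$:*

- **(a)** *$h_{ir}A_i\subseteq\Gamma_r$ for every $i\notin D_r$;*
- **(b)** *the sets $h_{ir}A_i$ $(i\in D_r)$ and $\Gamma_r$ are pairwise disjoint;*
- **(c)** *if $D_r\ne\varnothing$, then $|\Gamma_r|+\sum_{i\in D_r}|A_i|\le M$.*

*Then $(|A_1|,\dots,|A_K|)/M\in\mathcal D$, even if secrecy is required at every receiver.*

*Proof.* Fix a power of two $Q\ge8$. A *digit* is an element of $\{0,\dots,Q-1\}$.

**Step 1: one noiseless layer.** User $j$ forms
$$x_j=\sum_{a\in A_j}v_{j,a}\,a+\sum_{b\in B_j}u_{j,b}\,b$$
from message digits $v_{j,a}$ and jamming digits $u_{j,b}$. Let $\kappa\ge1$ bound all possible values of $|x_j|$, and put $y_r=\sum_jh_{jr}x_j$.

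Consider a receiver with $D_r\neq\varnothing$. By (a) and (c), $y_r$ is an integer combination of at most $M$ fixed monomials. Condition (b) implies $A_j\cap B_j=\varnothing$, so each user contributes at most one digit to each coefficient. The coefficients therefore lie in $[0,KQ)$. By linear independence, $y_r$ determines them. By (b), it then determines the message digits of all users in $D_r$.

Let $F$ be the union, over these receivers, of the sets of differences of two possible values of $y_r$. Put $\Lambda=2K(2KQ)^M$, so that $|F|\le\Lambda/2$. Take $\Delta$ as in Lemma 3. None of $\kappa,F,\Lambda,\Delta$ depends on $P$.

**Step 2: many layers in one channel use.** For large $P$, put
$$m=\Big\lfloor\frac{\frac12\log P}{\log\Lambda}\Big\rfloor,$$
and fix $\xi$ from Lemma 3. Each user forms $m$ layers $x_j^{(1)},\dots,x_j^{(m)}$, each with its own digits, and sends
$$X_j=\frac{\sqrt P}{\kappa m}\sum_{t=1}^m\xi_tx_j^{(t)}.$$
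Then $|X_j|\le\sqrt P$, and
$$Y_r=\frac{\sqrt P}{\kappa m}\sum_{t=1}^m\xi_ty_r^{(t)}+N_r .$$
If $D_r\neq\varnothing$, distinct tuples $(y_r^{(1)},\dots,y_r^{(m)})$ give noiseless outputs at distance at least
$$\frac{\sqrt P}{\kappa m}\cdot\frac{\Delta}{4|F|^m}\ge\frac{\Delta\,2^m}{4\kappa m}.$$
This tends to infinity with $P$, so the error probability of nearest-point decoding tends to zero.

Let $V_i$ be the vector of the $k_i=m|A_i|$ message digits of user $i$, and let $\hat V_i$ be its estimate at the intended receiver. Users with $A_i=\varnothing$ only jam, have rate zero, and need no codebook. For the other users, when all digits are independent and uniform, Fano's inequality gives
$$I(V_i;\hat V_i)\ge(1-o(1))\,k_i\log Q-1>k_i(\log Q-1)\tag{4}$$
for all large $P$. Fix such a $P$.

If $U$ is an independent vector of $k_i$ uniform digits, then, with addition in the integers,
$$0<\lambda_i:=I(V_i;V_i+U)=H(V_i+U)-H(U)\le k_i\log(2Q)-k_i\log Q=k_i .\tag{5}$$

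**Step 3: the outer code.** We show that the rates $R_i=k_i(\log Q-2)$ are achievable. We use Shannon's theorem in its random coding form [8, §7.7]: on a discrete memoryless channel, an i.i.d. random codebook whose rate is below the mutual information of its input law has expected error probability tending to zero.

Fix $\eta>0$ smaller than every $\lambda_i$. Independently for each user $i$, draw a codebook $\mathcal C_i$ of words of length $n$, whose letters are i.i.d. uniform vectors of $k_i$ digits. Index the words by pairs $(w,w')$, with $2^{nR_i}$ values of $w$ and $\lceil2^{n(\lambda_i-\eta)}\rceil$ values of $w'$. The user picks $W_i'$ privately and uniformly, and sends the word $V_i^n$ with index $(W_i,W_i')$. All jamming digits are fresh, independent and uniform.

*Reliability.* Averaged over their codebooks, the other users' digits are i.i.d. uniform. So user $i$ sees the memoryless channel $V_i\to\hat V_i$. By (4) and (5), $R_i+\lambda_i-\eta<I(V_i;\hat V_i)$. Its expected error probability therefore tends to zero as $n\to\infty$.

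*Secrecy.* Let $i\notin D_r$. By (a), each message digit of user $i$ reaches receiver $r$ on the same monomial as some jamming digit of the same layer. Choose one such jamming digit for each message digit. The chosen digits are distinct; collect them in $U^n$.

The output $Y_r^n$ is a function of $Z=V_i^n+U^n$, the remaining digits, and the noise. The remaining digits, the noise, $W_{-i}$ and $\mathcal C_{-i}$ are jointly independent of $(W_i,W_i',\mathcal C_i,U^n)$. Writing $\mathcal C$ for all the codebooks, we get
$$\begin{aligned}
I(W_i;Y_r^n\mid W_{-i},\mathcal C)&\le I(W_i;Z\mid\mathcal C_i)\\
&=I(W_i,W_i';Z\mid\mathcal C_i)-H(W_i')+H(W_i'\mid Z,W_i,\mathcal C_i)\\
&\le n\lambda_i-n(\lambda_i-\eta)+o(n).
\end{aligned}$$
Here the first term is at most $I(V_i^n;Z)=n\lambda_i$. For the last term, given $W_i$, the words indexed by $w'$ form a random codebook of rate below $\lambda_i$ for the channel $v\mapsto v+U$. Shannon's theorem and Fano's inequality make that term $o(n)$.

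Since the messages are independent, the chain rule gives
$$I(W_{[K]\setminus D_r};Y_r^n\mid\mathcal C)\le\sum_{i\notin D_r}I(W_i;Y_r^n\mid W_{-i},\mathcal C)\le Kn\eta+o(n).$$

Thus the sum of all error probabilities and all leakages per channel use has expectation at most $K(K+1)\eta+o(1)$. Some fixed choice of codebooks does at least as well. As $\eta$ is arbitrarily small, the rates $R_i$ are achievable.

**Step 4: limits.** Letting $P\to\infty$ shows that $\mathcal D$ contains the point with coordinates
$$\frac{|A_i|(\log Q-2)}{\log\Lambda}=\frac{|A_i|(\log Q-2)}{M\log(2KQ)+\log(2K)} .$$
Now let $Q\to\infty$ and use that $\mathcal D$ is closed. ∎

Rounding coordinates down preserves (1) and (2), so rational points are dense in both regions. Since $\mathcal D$ is closed, it remains to treat points $d_i=p_i/q$ with integers $p_i\ge0$ and $q\ge1$.

## 5. Achievability for the MAC

Put $s=q-\sum_jp_j$. Then (1) says exactly that $p_i\le(K-1)s$ for all $i$. Let
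$$T=\{\tau,\tau^2,\dots,\tau^s\},\qquad B_j=h_{j1}^{-1}T .$$
Let $A_i$ consist of any $p_i$ of the $(K-1)s$ monomials in
$$\bigcup_{j\ne i}\frac{h_{j0}}{h_{i0}}B_j .$$

Then $h_{i0}A_i\subseteq\Gamma_0$, which is (a). At receiver 1 we have $\Gamma_1=T$, and the message digits arrive on monomials
$$\frac{h_{j0}h_{i1}}{h_{i0}h_{j1}}\,\tau^c\qquad(j\ne i,\ 1\le c\le s).$$
These lie outside $T$, and their exponents determine $(i,j,c)$. This is (b). Condition (c) holds with $M=s+\sum_ip_i=q$. Proposition 4 gives $d\in\mathcal D$.

## 6. Achievability for the interference channels

It suffices to treat IC-CM-EE, which has the strongest secrecy requirement. For IC-CM, first add a fictitious receiver 0 whose gains preserve algebraic independence.

Relabel the users so that $p_1=\max_ip_i$, and put $s=q-p_1$. The inequalities (2) with $i=1$ give $s\ge1$ and
$$p_j\le s\quad(j\ge2),\qquad p_1\le\sum_{j\ge2}(s-p_j).\tag{6}$$
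Informally, receiver 1 has room for $s$ units of jamming, and user $j$ can spare $s-p_j$ units for jamming. By (6), these spare units suffice to cover user 1.

### Allocating the jammers

Write a list of $s-p_2$ copies of $2$, then $s-p_3$ copies of $3$, and so on up to $K$. Keep the first $p_1$ entries, as (6) allows. If $p_1<s$, append $s-p_1$ copies of $1$. Deal the resulting $\max(p_1,s)$ entries cyclically into $s$ piles $J_1,\dots,J_s$.

Equal entries are consecutive and number at most $s$, so no pile contains a user twice. Moreover:

- every pile is nonempty;
- a pile containing $1$ contains nothing else;
- each user $i\ge2$ is absent from at least $p_i$ piles.

Choose one member of each pile as its *leader*.

Next give each user $i$ exactly $p_i$ *streams*. A stream is a pair $(c,j)$ with $j\in J_c$, and it will be hidden by the jamming of user $j$ in pile $c$.

- User 1 takes all pairs $(c,j)$ with $j\in J_c\setminus\{1\}$.
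- User $i\ge2$ chooses $p_i$ piles from which it is absent, and pairs each with its leader.

Different users may take the same pair. Every stream $(c,j)$ of user $i$ satisfies
$$i\notin J_c,\qquad\text{and}\qquad i=1\ \text{ or }\ j\text{ is the leader of }J_c .\tag{7}$$

For example, let $K=4$ and $d=(3,2,1,0)/5$. Then $s=2$, the list is $3,4,4$, and the piles are $\{3,4\}$ and $\{4\}$. User 1 takes all three pairs, user 2 takes one in each pile, and user 3 takes one in the second pile.

### Choosing the monomials

In pile $c$, *mark* one outgoing gain of every user except the leader:
$$h_{ii}\ \text{ for each }i\notin J_c,\qquad h_{j1}\ \text{ for each non-leader }j\in J_c .$$
Of the $K(K+1)$ gains, exactly $K^2+1$ remain unmarked. For an integer $\ell\ge0$, define the box
$$T_c(\ell)=\Big\{\tau^c\prod_{g\text{ unmarked in pile }c}g^{e_g}\ :\ e_g\in\mathbb Z,\ |e_g|\le\ell\Big\}.$$
Its size $\nu_\ell=(2\ell+1)^{K^2+1}$ does not depend on $c$. Set
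$$B_j=\bigcup_{c\,:\,j\in J_c}h_{j1}^{-1}\,T_c(\ell+1),\qquad A_i=\bigcup_{\text{streams }(c,j)\text{ of }i}h_{j1}^{-1}\,T_c(\ell).$$

The sets $h_{j1}^{-1}T_c(\ell)$, over all pairs $(c,j)$ with $j\in J_c$, are pairwise disjoint. Indeed, the exponent of $\tau$ identifies the pile. Within a pile, the marked gain $h_{j1}$ of a non-leader $j$ has exponent $-1$ throughout its own set and $0$ throughout the others. Hence $|A_i|=p_i\nu_\ell$.

We now check the conditions of Proposition 4 with $M=q\nu_{\ell+1}$.

**(a)** Let $(c,j)$ be a stream of user $i$, and let $r\ne i$. Since $i\notin J_c$, the gain $h_{ir}$ is unmarked in pile $c$. So is $h_{jr}$: by (7), either $j$ is the leader, or $i=1$ and thus $r\ne1$. Therefore
$$h_{ir}T_c(\ell)\subseteq h_{jr}T_c(\ell+1).$$
Multiplying by $h_{j1}^{-1}$ shows that the stream arrives inside $h_{jr}B_j\subseteq\Gamma_r$.

**(b)** Take a monomial in $h_{ii}A_i$, and let $c$ be its exponent of $\tau$. By (7), $i\notin J_c$, so $h_{ii}$ is marked in pile $c$ and has exponent $1$ in this monomial. The monomials of $\Gamma_i$ with the same exponent of $\tau$ lie in the sets $h_{ki}h_{k1}^{-1}T_c(\ell+1)$ with $k\in J_c$. As $k\ne i$, the gain $h_{ii}$ has exponent $0$ in all of them. So $h_{ii}A_i\cap\Gamma_i=\varnothing$.

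**(c)** At receiver 1, the jammers in each pile coincide: $\Gamma_1=\bigcup_cT_c(\ell+1)$. Hence
$$|\Gamma_1|+|A_1|\le(s+p_1)\nu_{\ell+1}=M .$$
At a receiver $r\ge2$, the trivial bound $|\Gamma_r|\le\sum_j|B_j|$ gives
$$|\Gamma_r|+|A_r|\le\big(\max(p_1,s)+p_r\big)\nu_{\ell+1}\le M,$$
because $p_1+p_r\le q$ by (2), and $s+p_r\le s+p_1=q$.

Proposition 4 gives $(\nu_\ell/\nu_{\ell+1})\,d\in\mathcal D$. Letting $\ell\to\infty$ gives $d\in\mathcal D$. This completes the proof of Theorem 1. ∎

**Remark.** The sum results of [2, 3], which are inputs to the proof in [1], now follow as corollaries. Adding the $K$ inequalities in (1), or the first $K$ in (2), bounds $\sum_id_i$ by
$$\frac{K(K-1)}{K(K-1)+1}\qquad\text{or}\qquad\frac{K(K-1)}{2K-1},$$
respectively. Equality requires all $K$ inequalities to be tight, which forces the $d_i$ to be equal. That symmetric point lies in the region, so it is the unique maximizer of the sum, as observed in [1].
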